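\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{paralist}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\x}{\times}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TP}{\mathsf{TP}}
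\newcommand{\SR}{\mathsf{SR}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\uu}{\mathfrak{u}(\kappa)}

\begin{document}

\title[Small $\uu$ with compactness: a short proof]{A short proof that small $\uu$ at singular $\kappa$ is consistent with compactness at $\kappa^{++}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Honzik and Stejskalov\'a: a singular strong limit cardinal $\kappa$ of any prescribed cofinality can satisfy $\uu=\kappa^+<2^\kappa$ while the tree property and stationary reflection hold, and approachability fails, at $\kappa^{++}$. The small ultrafilter number comes from Cohen forcing followed by Prikry or Radin forcing for a suitably chosen embedding, with no dominating iteration and no pcf theory. The three compactness properties come from one Mitchell-style collapse, which works over any $\kappa^+$-cc forcing of weakly compact size $\lambda$ that preserves $\kappa$ and makes $2^\kappa=\lambda$.
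\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The tree property, stationary reflection and the failure of approachability are three ways in which a successor cardinal can resemble a large cardinal (the definitions are in Section \ref{sec:prelim-c}). At $\kappa^{++}$, the first and the third require $2^\kappa>\kappa^+$, so one may ask how the cardinal invariants at $\kappa$ can behave in their presence. We consider the \emph{ultrafilter number} $\uu$, the least size of a family whose closure under supersets is an ultrafilter on $\kappa$ which is uniform, i.e.\ has only elements of size $\kappa$. Any $\kappa$-many subsets of $\kappa$ of size $\kappa$ are split by a single set, so $\uu\ge\kappa^+$.

Garti and Shelah \cite{GS:pol,GS:small} showed that $\uu=\kappa^+<2^\kappa$ is consistent for a singular strong limit $\kappa$; for later constructions see \cite{GGS,CM}. Honzik and Stejskalov\'a combined this with compactness at $\kappa^{++}$:

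\begin{theorem}[{\cite[Theorem 5.1]{HS:u}}]\label{th:main}
Suppose $\mu<\kappa<\lambda$, where $\mu$ is an infinite regular cardinal, $\kappa$ is supercompact and $\lambda$ is weakly compact. In some forcing extension, $\kappa$ is a strong limit cardinal of cofinality $\mu$, $2^\kappa=\kappa^{++}=\lambda$, and:
\begin{compactenum}[(i)]
\item $\uu=\kappa^+$.
\item $\TP(\kappa^{++})$, $\SR(\kappa^{++})$ and $\neg\AP(\kappa^{++})$.
\end{compactenum}
\end{theorem}

The proof in \cite{HS:u} obtains (i) from the Garti--Shelah iteration of dominating forcings. This needs a Laver-like preparation adapted to the iteration, the transfer of two true cofinalities to the Prikry or Magidor extension, and a pcf bound on $\uu$. For (ii), it adapts the Mitchell forcing and the argument of \cite{8fold} to the iteration, and then uses a separate preservation result for each property: a modification of \cite{HS:ind} for the tree property, a new theorem for stationary reflection, and a theorem of Gitik and Krueger \cite{GK} for the failure of approachability. See \cite{H:survey} for a survey of such preservation results.

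We prove Theorem \ref{th:main} with a different forcing, and use none of these results. Apart from basic forcing theory, we quote only Laver indestructibility, the $\Pi^1_1$-indescribability of $\lambda$, Easton's lemma and the standard properties of Radin forcing. They are stated in Section \ref{sec:prelim}. The proof has two independent parts.

In Section \ref{sec:u}, we show that Cohen forcing can replace the dominating iteration. Domination is only needed modulo one normal measure, and $\kappa^+$-many Cohen functions $g_i$ achieve this if we prescribe the values $j(g_i)(\kappa)$ of an embedding $j$ by recursion on $i$. We let the $g_i$'s take measure-one sets as values, so they yield a base of an ultrafilter directly. Altering a Cohen generic to control $j$ is a technique of Woodin (see \cite{C:hb}, and \cite{GSh} for a similar use), and on $\omega$, ultrapowers of small cofinality were built from Cohen reals in \cite{Canjar}. As in \cite{GS:small}, the ultrafilter is a sum of measures on cardinals below $\kappa$.

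In Section \ref{sec:compact}, we collapse $\lambda$ to $\kappa^{++}$ without adding subsets of $\kappa$. The collapse is a version of Mitchell's forcing \cite{M:tree}, with the product analysis of Abraham \cite{ABR}; as in Cummings and Foreman \cite{CF}, the singularizing forcing is a part of its first coordinate. The usual difficulty with this approach lies in the quotients of the singularizing forcing, which Unger \cite{U} analysed for Prikry forcing in order to get the chain condition for their squares. We get this chain condition from elementarity alone (Lemma \ref{lm:square}). One branch lemma then gives both the tree property and the failure of approachability.

Section \ref{sec:main} puts the two parts together, for all cofinalities at once, and Section \ref{sec:open} contains two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compactness properties}\label{sec:prelim-c}

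\begin{definition}
Let $\lambda=\kappa^{++}$.
\begin{compactenum}[(i)]
\item $\TP(\lambda)$ says that each tree of height $\lambda$ with levels of size $<\lambda$ has a cofinal branch.
\item $\SR(\lambda)$ says that for each stationary $S\sub\lambda\cap\cof(\le\kappa)$ there is $\alpha<\lambda$ of cofinality $\kappa^+$ with $S\cap\alpha$ stationary in $\alpha$.
\item $\AP(\lambda)$ says that there are a sequence $\seq{a_\xi}{\xi<\lambda}$ of bounded subsets of $\lambda$ and a club $C\sub\lambda$ such that each $\alpha\in C$ has an unbounded subset of order type $\cf(\alpha)$ whose proper initial segments all lie in $\set{a_\xi}{\xi<\alpha}$.
\end{compactenum}
\end{definition}

The large cardinals enter through the following two facts.

\begin{Fact}[Laver \cite{L}]\label{f:laver}
If $\kappa$ is supercompact and $\mu<\kappa$, then some forcing of size $\kappa$ which adds no subsets of $\mu$ makes $\kappa$ \emph{indestructibly supercompact}, i.e.\ supercompact in every extension by a $\kappa$-directed closed forcing.
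\end{Fact}

\begin{Fact}[see \cite{K}]\label{f:wc}
Let $\lambda$ be weakly compact. If $R\sub V_\lambda$ and a $\Pi^1_1$ sentence holds in $(V_\lambda,\in,R)$, then it holds in $(V_\alpha,\in,R\cap V_\alpha)$ for stationarily many inaccessible $\alpha<\lambda$. Forcings of size $<\lambda$ preserve the weak compactness of $\lambda$.
\end{Fact}

\subsection{Chain conditions and branches}

\begin{Fact}[Easton's lemma, see \cite{C:hb}]\label{f:easton}
If $P$ is $\kappa^+$-cc and $Q$ is $\kappa^+$-closed, then $P$ is $\kappa^+$-cc in $V[Q]$, and all $\kappa$-sequences of ordinals in $V[P\x Q]$ are in $V[P]$.
\end{Fact}

A function $f:\alpha\to\Ord$ is \emph{fresh} over a model if the model contains $f\rest\gamma$ for every $\gamma<\alpha$, but does not contain $f$. The next fact is well known (see \cite{M:tree,U}).

\begin{Fact}\label{f:fresh}
If $P\x P$ is $\kappa^+$-cc and $\cf(\alpha)>\kappa$, then $P$ adds no function on $\alpha$ which is fresh over $V$.
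\end{Fact}

\begin{proof}
Suppose $p$ forces that $\dot f$ is fresh. For $i<\kappa^+$, choose recursively $\xi_i<\alpha$ and $p^0_i,p^1_i\le p$ which force the same value for $\dot f\rest\sup_{k<i}(\xi_k+1)$ and different values for $\dot f(\xi_i)$. The pairs $(p^0_i,p^1_i)$ form an antichain.
\end{proof}

\subsection{Prikry and Radin forcing}\label{sec:radin}

Suppose $j:V\to N$ is elementary with critical point $\kappa$, $N$ is closed under $2^\kappa$-sequences, and $\mu<\kappa$ is infinite and regular. Define a sequence $u$ of length $\mu$ by
\[
u(0)=\kappa,\qquad u(\xi)=\set{X\sub V_\kappa}{u\rest\xi\in j(X)}\quad(0<\xi<\mu),
\]
and let $F=\bigcap_{0<\xi<\mu}u(\xi)$. The filter $F$ concentrates on \emph{measure sequences} $v$ which consist of a cardinal $\kappa_v\in(\mu,\kappa)$ followed by fewer than $\mu$ measures on $V_{\kappa_v}$; we use only such $v$. It is $\kappa$-complete, and if $A_\alpha\in F$ for all $\alpha<\kappa$, then $\set{v}{(\forall\alpha<\kappa_v)\;v\in A_\alpha}\in F$. We identify $\langle\alpha\rangle$ with $\alpha$. Thus $u(1)$ is the normal measure derived from $j$, and the set of ordinals is null for all the later measures.

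A condition in the \emph{Radin forcing} $\Q(j,\mu)$ is a pair $(s,A)$ with $A\in F$. The \emph{stem} $s$ is a finite sequence of entries $(v,a)$ with increasing $\kappa_v$, where $a\sub V_{\kappa_v}$ belongs to all measures of $v$ (and is empty if $v$ is an ordinal). Each of the sets $a$ and $A$ contains only sequences $w$ with $\kappa_w$ above the preceding entry. We extend a condition by shrinking these sets and by inserting new entries $(v,a)$, where $\{v\}\cup a$ is included in the set of the next old entry, or in $A$ if there is none. The extension is \emph{direct} if nothing is inserted.

\begin{Fact}[Radin \cite{R}, see {\cite[Section 5.1]{G:hb}}]\label{f:radin}
$\Q(j,\mu)$ is $\kappa^+$-cc, preserves cardinals, and makes $\kappa$ a strong limit cardinal of cofinality $\mu$. It has the Prikry property: given a condition and a sentence of the forcing language, some direct extension of the condition decides the sentence.
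\end{Fact}

We call $\alpha$ a \emph{generic ordinal} if $(\alpha,\emptyset)$ is an entry of a condition in the generic filter. By density, the generic ordinals are unbounded in $\kappa$. A reader interested only in $\mu=\omega$ may use Prikry forcing for $u(1)$ instead, with $F=u(1)$ and all entries ordinals.

\section{An argument for a small \texorpdfstring{$\uu$}{u(kappa)}}\label{sec:u}

\begin{theorem}\label{th:u}
Suppose $\kappa$ is indestructibly supercompact, $\mu<\kappa$ is infinite and regular, and $\lambda^\kappa=\lambda>\kappa$. There is a cardinal-preserving $\kappa^+$-cc forcing of size $\lambda$ which makes $\kappa$ a strong limit cardinal of cofinality $\mu$ with $2^\kappa=\lambda$ and $\uu=\kappa^+$.
\end{theorem}

For each $\alpha<\kappa$, fix a measurable cardinal $\theta_\alpha\in(\alpha,\kappa)$ and a non-principal $\theta_\alpha$-complete ultrafilter $W_\alpha$ on $\theta_\alpha$. Let $\P$ be the Cohen forcing which adds $\lambda$-many elements of $\prod_{\alpha<\kappa}W_\alpha$. Its conditions are partial functions $p$ on $\lambda\x\kappa$ of size $<\kappa$ with $p(i,\alpha)\in W_\alpha$, ordered by reverse inclusion. It is $\kappa$-directed closed and $\kappa^+$-cc, and forces $2^\kappa=\lambda$.

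Let $G$ be $\P$-generic and set $g_i(\alpha)=(\bigcup G)(i,\alpha)$. We work in $V[G]$, where each $W_\alpha$ is still a $\theta_\alpha$-complete ultrafilter.

\subsection{Choice of the embedding}

\begin{lemma}\label{lm:embedding}
There is an elementary $k:V[G]\to N$ with critical point $\kappa$ and with $N$ closed under $\lambda$-sequences such that for every $f\in\prod_{\alpha<\kappa}W_\alpha$ there is $i<\kappa^+$ with
\begin{equation}\label{eq:dom}
k(g_i)(\kappa)\sub k(f)(\kappa).
\end{equation}
\end{lemma}

\begin{proof}
Let $j:V[G]\to N$ witness that $\kappa$ is $\lambda$-supercompact. Then $N=M[j(G)]$, where $j\rest V:V\to M$ is elementary and $j(G)$ is $j(\P)$-generic over $M$. Let $W=j(\seq{W_\alpha}{\alpha<\kappa})(\kappa)$. In $N$, the completeness of $W$ is a measurable cardinal above $\kappa$, hence above $2^\kappa=\lambda$. By the closure of $N$, the intersection of any $\lambda$-many elements of $W$ is in $W$.

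Given a sequence $\sigma$ of elements of $W$ of length at most $\kappa^+$, let $G^\sigma$ be obtained from $j(G)$ by changing the value at $(j(i),\kappa)$ to $\sigma(i)$ for each $i\in\dom(\sigma)$. By the closure of $N$, the old values at these coordinates form a condition in $j(\P)$, and so do the new ones. Exchanging them is therefore an automorphism of $j(\P)$ in $M$. It follows that $G^\sigma$ is generic over $M$ and $M[G^\sigma]=N$. Moreover $j''G\sub G^\sigma$, because $\dom(j(p))\sub j(\lambda)\x\kappa$ for $p\in\P$. So $j\rest V$ lifts to
\[
j_\sigma:V[G]\to N,\quad\mbox{with } j_\sigma(G)=G^\sigma \mbox{ and } j_\sigma(g_i)(\kappa)=\sigma(i)\mbox{ for }i\in\dom(\sigma).
\]

For $i<\kappa^+$, let $\mathcal F_i$ be the set of $f\in\prod_{\alpha<\kappa}W_\alpha$ which have a name using no coordinates from $[i,\kappa^+)\x\kappa$. By the $\kappa^+$-cc, every $f$ in the product is in some $\mathcal F_i$. If $f\in\mathcal F_i$, then $j_\sigma(f)=j_{\sigma\rest i}(f)$, since the $j$-image of its name uses no coordinates from $[j(i),j(\kappa^+))\x j(\kappa)$. Define $\sigma:\kappa^+\to W$ recursively by
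\[
\sigma(i)=\bigcap\set{j_{\sigma\rest i}(f)(\kappa)}{f\in\mathcal F_i};
\]
this set is in $W$ because $|\mathcal F_i|\le\lambda$. Then $k=j_\sigma$ satisfies (\ref{eq:dom}) for all $f\in\mathcal F_i$.
\end{proof}

\subsection{Small ultrafilter number}

Fix $k$ as in Lemma \ref{lm:embedding} and let $\Q=\Q(k,\mu)$. We say that $X$ \emph{splits} $Y$ if both $Y\cap X$ and $Y\setminus X$ are non-empty. The next lemma is the usual bounding argument for Prikry-type forcings, applied to sets rather than ordinals.

\begin{lemma}\label{lm:split}
For every $X\sub\kappa$ in $V[G][\Q]$ there is $i<\kappa^+$ such that $X$ does not split $g_i(\alpha)$ for any sufficiently large generic ordinal $\alpha$.
\end{lemma}

\begin{proof}
Fix a name $\dot X$ and a condition $(s,A)$. Let $S_\alpha$ be the set of stems with last entry $(\alpha,\emptyset)$. It is included in $V_{\alpha+\omega}$, so $|S_\alpha|<\theta_\alpha$. Since $F$ is $\kappa$-complete, we can choose $A_\alpha\in F$ so that for all $t\in S_\alpha$ and $\eta<\theta_\alpha$,
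\begin{equation}\label{eq:decide}
\mbox{if a condition with stem $t$ decides ``$\eta\in\dot X$'', then $(t,A_\alpha)$ decides it.}
\end{equation}
For $t\in S_\alpha$ let $X_t=\set{\eta<\theta_\alpha}{(t,A_\alpha)\Vdash\eta\in\dot X}$. Since $W_\alpha$ is $\theta_\alpha$-complete, there is $f(\alpha)\in W_\alpha$ which is not split by any $X_t$, $t\in S_\alpha$. Choose $i$ satisfying (\ref{eq:dom}) for this $f$. Then
\[
A^*=\set{v\in A}{(\forall\alpha<\kappa_v)\;v\in A_\alpha,\mbox{ and $g_i(v)\sub f(v)$ if $v$ is an ordinal}}
\]
is in $F$. It suffices to show that $(s,A^*)$ forces that $\dot X$ does not split $g_i(\alpha)$ for any generic ordinal $\alpha$ above $s$.

Otherwise there are $\alpha\in A^*$, $\eta,\eta'\in g_i(\alpha)\sub f(\alpha)$ and $r=(t^\frown t',A')\le(s,A^*)$, with $t\in S_\alpha$, such that $r$ forces $\eta\in\dot X$ and $\eta'\notin\dot X$. The part of $r$ above $\alpha$ is drawn from $A^*$, and hence from $A_\alpha$, so $r\le(t,A_\alpha)$. By the Prikry property, a direct extension of $(t,A_\alpha)$ decides both ``$\eta\in\dot X$'' and ``$\eta'\in\dot X$''. Its stem $t^*$ is in $S_\alpha$, so by (\ref{eq:decide}), $(t^*,A_\alpha)$ decides both sentences. It decides them as $r$ does, because $({t^*}^\frown t',A')$ extends both conditions. Thus $X_{t^*}$ splits $f(\alpha)$, a contradiction.
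\end{proof}

\begin{proof}[Proof of Theorem \ref{th:u}]
The forcing $\P*\dot\Q$ is $\kappa^+$-cc, has a dense subset of size $\lambda$ and forces $2^\kappa=\lambda$. By Fact \ref{f:radin}, only $\uu\le\kappa^+$ remains to be shown. In the extension, let $I$ be a cofinal set of generic ordinals of order type $\mu$, and let $D$ be an ultrafilter on $I$ containing all non-empty final segments of $I$. Then
\[
\mathcal U=\set{X\sub\kappa}{\set{\alpha\in I}{X\mbox{ includes an element of }W_\alpha}\in D}
\]
is a filter whose elements have size $\kappa$. It contains the sets
\[
Z_{i,E}=\bigcup_{\alpha\in E}g_i(\alpha)\qquad(i<\kappa^+,\ E\in D),
\]
of which there are at most $\kappa^+\cdot2^\mu=\kappa^+$. By Lemma \ref{lm:split}, for each $X\sub\kappa$ some $Z_{i,E}$ is included in $X$ or in $\kappa\setminus X$. So $\mathcal U$ is an ultrafilter and these sets generate it.
\end{proof}

\section{Compactness at \texorpdfstring{$\kappa^{++}$}{kappa++}}\label{sec:compact}

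This section does not depend on the previous one. Assume that $\kappa$ is an infinite cardinal, $\lambda>\kappa$ is weakly compact, and $\B$ is a $\kappa^+$-cc complete Boolean algebra of size $\lambda$ which preserves $\kappa$ and forces $2^\kappa=\lambda$. We take $\lambda$ as the underlying set of $\B$, and omit zero when we force with a Boolean algebra.

\subsection{Definition of forcing}

Each subset of $\B$ of size $<\lambda$ lies in a complete subalgebra of size $<\lambda$: by the chain condition, it suffices to close it under complements and joins of size $\le\kappa$. Such a subalgebra adds fewer than $\lambda$ subsets of $\kappa$, so there is a $\B$-name for a subset of $\kappa$ which it is forced not to add. We can therefore write $\B$ as the union of an increasing chain $\seq{\B_\beta}{\beta<\lambda}$ of complete subalgebras of size $<\lambda$, continuous at points of cofinality $>\kappa$, so that for each $\beta$,
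\begin{equation}\label{eq:new}
\mbox{some $\B_{\beta+1}$-name $\dot x_\beta$ is forced to be a subset of $\kappa$ outside $V[\B_\beta]$.}
\end{equation}

Let $Y_\beta$ be the set of $\B_{\beta+1}$-names for ordinals $\le\beta$. We identify such a name $\tau$ with the function $\xi\mapsto\|\tau=\xi\|$ on $\beta+1$, so $Y_\beta\in V_\lambda$.

\begin{definition}
$\T$ is the set of partial functions $q$ on $\lambda\x\kappa^+$ of size $\le\kappa$ with $q(\beta,i)\in Y_\beta$, ordered by reverse inclusion. The forcing $\M$ has the same conditions as $\B\x\T$, with $(b',q')\le_\M(b,q)$ if and only if
\[
b'\le b,\quad\dom(q')\supseteq\dom(q),\quad\mbox{and}\quad b'\Vdash q'(z)=q(z)\mbox{ for all }z\in\dom(q).
\]
\end{definition}

We write $\le$ for the product order, and $q\rest\alpha$ for the restriction of $q$ to $\alpha\x\kappa^+$.

\begin{theorem}\label{th:compact}
$V[\M]$ is an extension of $V[\B]$ with the same $\kappa$-sequences of ordinals. It satisfies $2^\kappa=\kappa^{++}=\lambda$, $\TP(\kappa^{++})$, $\SR(\kappa^{++})$ and $\neg\AP(\kappa^{++})$.
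\end{theorem}

The proof occupies the rest of this section. If $(b',q')\le_\M(b,q)$, then overwriting $q'$ by $q$ on $\dom(q)$ gives an $\M$-equivalent condition. Thus
\begin{equation}\label{eq:proj}
\mbox{each $p'\le_\M p$ is $\M$-equivalent to some $p''\le p$,}
\end{equation}
and the identity is a projection from $\B\x\T$ onto $\M$. Let $G\x H$ be $\B\x\T$-generic, and let $K$ be the $\M$-generic filter it generates. Then
\[
V[G]\sub V[K]\sub V[G\x H],
\]
and it suffices to verify the theorem in $V[K]$.

Since $\T$ is $\kappa^+$-closed, these three models have the same $\kappa$-sequences of ordinals by Easton's lemma. In particular, cofinalities above $\kappa$ stay above $\kappa$. By the $\Delta$-system lemma $\T$ is $\lambda$-Knaster, so $\B\x\T$ and $\M$ are $\lambda$-cc. For $\beta<\lambda$, the function $i\mapsto(\bigcup H)(\beta,i)^G$ can be read off from $K$, and by density it maps $\kappa^+$ onto $\beta+1$. Hence $2^\kappa=\kappa^{++}=\lambda$ in $V[K]$.

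Let us call $\alpha\in(\kappa,\lambda)$ \emph{good} if, in $V$, it is inaccessible and $V_\alpha$ is an elementary substructure of $(V_\lambda,\in,\le_\B,\beta\mapsto\B_\beta)$. For good $\alpha$ we have $\B_\alpha=\B\cap V_\alpha$, and we write $\T_\alpha$, $\M_\alpha$, $G_\alpha$, $H_\alpha$, $K_\alpha$ for the intersections with $V_\alpha$. With $\alpha$ fixed, let $\pi(b)$ be the least element of $\B_\alpha$ above $b\in\B$. Then
\begin{equation}\label{eq:pi}
\pi(a\wedge b)=a\wedge\pi(b)\quad\mbox{for all }a\in\B_\alpha,
\end{equation}
and the quotient $\B/G_\alpha$ is $\set{b\in\B}{\pi(b)\in G_\alpha}$.

If $(b,q)\le_\M p$ and $p\in\M_\alpha$, then also $(\pi(b),q\rest\alpha)\le_\M p$, because the relevant Boolean values lie in $\B_\alpha$. So $K_\alpha$ is generated by $G_\alpha\x H_\alpha$. As above, it follows that $K_\alpha$ is $\M_\alpha$-generic and that $\M_\alpha$ is $\alpha$-cc. Therefore
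\begin{equation}\label{eq:cof}
\mbox{a good $\alpha$ is regular in $V[K_\alpha]$, and has cofinality $\kappa^+$ in $V[K]$.}
\end{equation}
Finally, by the $\lambda$-cc, each $X\sub(V_\lambda)^V$ in $V[K]$ has a nice name $\dot X\sub V_\lambda$, and
\begin{equation}\label{eq:names}
X\cap V_\alpha=(\dot X\cap V_\alpha)^{K_\alpha}\mbox{ for all good $\alpha$ in some club from $V$.}
\end{equation}

\subsection{A branch lemma}

Fix a good $\alpha$.

\begin{lemma}\label{lm:square}
$\B/G_\alpha\x\B/G_\alpha$ is $\kappa^+$-cc in $V[G_\alpha\x H]$.
\end{lemma}

\begin{proof}
Let $\D=\set{(b,c)\in\B\x\B}{\pi(b)\wedge\pi(c)\ne0}$, ordered coordinatewise. By (\ref{eq:pi}), the map $(b,c)\mapsto(\pi(b)\wedge\pi(c),(\check b,\check c))$ embeds $\D$ densely into $\B_\alpha*(\B/\dot G_\alpha\x\B/\dot G_\alpha)$. So it is enough that $\D$ is $\kappa^+$-cc in $V[H]$, and by Easton's lemma it is enough to show this in $V$.

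Suppose $\seq{(b_i,c_i)}{i<\kappa^+}$ is an antichain in $\D$, and let $a_{ik}=\pi(b_i\wedge b_k)$. By (\ref{eq:pi}), for all $i,k<\kappa^+$,
\begin{equation}\label{eq:pattern}
a_{ik}\wedge c_i\wedge c_k\ne0\quad\mbox{if and only if}\quad i=k.
\end{equation}
The matrix $\seq{a_{ik}}{i,k<\kappa^+}$ is an element of $V_\alpha$. By elementarity, some sequence $\seq{c'_i}{i<\kappa^+}$ of elements of $\B_\alpha$ satisfies (\ref{eq:pattern}) in place of the $c_i$'s. But
\[
\pi\bigl((b_i\wedge c'_i)\wedge(b_k\wedge c'_k)\bigr)=a_{ik}\wedge c'_i\wedge c'_k,
\]
so $\seq{b_i\wedge c'_i}{i<\kappa^+}$ is an antichain in $\B$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:branch}
No function $f:\alpha\to\Ord$ in $V[K]$ is fresh over $V[K_\alpha]$.
\end{lemma}

\begin{proof}
Suppose that all proper initial segments of $f$ are in $V[K_\alpha]$, and hence in $V[G_\alpha\x H]$. By Lemma \ref{lm:square} and Fact \ref{f:fresh}, $f\in V[G_\alpha\x H]$. So $f$ has both an $\M$-name $\dot f$ and a $\B_\alpha\x\T$-name $\dot g$, which we take to be names for functions from $\alpha$ to the ordinals. Fix $(b,q)\in G\x H$ which forces in $\B\x\T$ that they have the same interpretation.

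Call $(b',q')\le(b,q)$ \emph{admissible} if $(\pi(b'),q'\rest\alpha)\in K_\alpha$. For each $\xi<\alpha$, some admissible condition (one from $G\x H$) forces in $\M$ the true value of $\dot f(\xi)$. We show that no two admissible conditions force different values; then $f$ is definable in $V[K_\alpha]$.

Suppose $(b^e,q^e)$, $e<2$, are admissible and force $\dot f(\xi)=\eta_e$ in $\M$. By (\ref{eq:new}), $b^0$ does not decide $\dot x_\alpha$ in $\B/G_\alpha$, so there is $d\in\B_{\alpha+1}$ such that $b^0\wedge d$ and $b^0\wedge\neg d$ are both in $\B/G_\alpha$. Replacing $d$ by $\neg d$ if necessary, we have that
\[
c^0=b^0\wedge d\quad\mbox{and}\quad c^1=b^1\wedge\neg d
\]
are in $\B/G_\alpha$. Choose $(a,r)\in G_\alpha\x H_\alpha$ with $r\supseteq q\rest\alpha$ such that for both $e$, $a\le\pi(c^e)$ and $(a,r)\le_\M(\pi(b^e),q^e\rest\alpha)$.

We now mix $q^0$ and $q^1$ into one condition $q^*\in\T$. Let $q^*\rest\alpha=r$. Let $z=(\beta,i)$ with $\beta\ge\alpha$. If $z$ is in the domain of just one $q^e$, let $q^*(z)=q^e(z)$. If it is in both, let $q^*(z)$ be the name which is equal to $q^0(z)$ below $d$ and to $q^1(z)$ below $\neg d$; it is in $Y_\beta$ because $d\in\B_{\beta+1}$. Then $q^*\supseteq q$, and $(a\wedge c^e,q^*)\le_\M(b^e,q^e)$ for both $e$.

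Extend $(a,q^*)$ in $\B_\alpha\x\T$ to some $(a',q')$ which forces $\dot g(\xi)=\eta$ for some $\eta$. For each $e$, $a'\wedge c^e\ne0$ by (\ref{eq:pi}). The condition $(a'\wedge c^e,q')$ extends $(b,q)$ and $(a',q')$ in the product, and $(b^e,q^e)$ in $\M$. Hence $\eta_0=\eta=\eta_1$.
\end{proof}

\subsection{Tree property}

\begin{lemma}
$V[K]$ satisfies $\TP(\kappa^{++})$.
\end{lemma}

\begin{proof}
Suppose $T$ is a $\lambda$-tree with no cofinal branch, with the $\gamma$-th level included in $\{\gamma\}\x\kappa^+$. Take a name $\dot T$ as in (\ref{eq:names}) and $p\in K$ which forces that $\dot T$ has no cofinal branch. This property of $p$ is $\Pi^1_1$ over $(V_\lambda,\in,\M,\dot T)$. By Fact \ref{f:wc}, there is a good $\alpha$ with $p\in K_\alpha$ such that $T\rest\alpha$ is in $V[K_\alpha]$ and has no cofinal branch there. The predecessors of a node on level $\alpha$ form a function from $\alpha$ to $\kappa^+$ which is fresh over $V[K_\alpha]$. This contradicts Lemma \ref{lm:branch}.
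\end{proof}

\subsection{Stationary reflection}

We reflect the set of all possible elements of a stationary set, as in \cite[Theorem 4.11]{HS:u}, and then argue as Baumgartner \cite{B} does for the L\'evy collapse.

\begin{lemma}
$V[K]$ satisfies $\SR(\kappa^{++})$.
\end{lemma}

\begin{proof}
Work in $V$ and suppose $(b,q)$ forces in $\M$ that $\dot S$ is a counterexample. Let $E$ be the set of $\gamma<\lambda$ for which some $(b_\gamma,q_\gamma)\le(b,q)$ forces $\gamma\in\dot S$ in $\M$. By (\ref{eq:proj}), $(b,q)$ forces $\dot S\sub E$, so $E$ is stationary. Its elements have cofinality $\le\kappa$ in $V$. By Fact \ref{f:wc}, there is a good $\alpha$ such that $E\cap\alpha$ is stationary in $\alpha$ and $q_\gamma\in\T_\alpha$ for all $\gamma\in E\cap\alpha$.

By (\ref{eq:cof}), $(b,q)$ forces in $\B\x\T$ that some club in $\alpha$ misses $\dot S$. In $V[\T]$, $\B$ is $\kappa^+$-cc and $\cf(\alpha)>\kappa$, so the ordinals which $b$ forces into this club form a club. Hence there is a $\T$-name $\dot C$ for a club in $\alpha$ with
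\begin{equation}\label{eq:miss}
(b,q)\Vdash_{\B\x\T}\dot C\cap\dot S=\emptyset.
\end{equation}

Let $\chi$ be large and regular. Since $\alpha$ is inaccessible, there is an increasing $\alpha$-chain of models $N\prec H(\chi)$ of size $<\alpha$, each closed under $\kappa$-sequences and containing $\alpha$, $\T$, $\dot C$ and $\seq{Y_\beta}{\beta<\lambda}$, such that the sets $N\cap\alpha$ are strictly increasing ordinals. Some $\gamma\in E\cap\alpha$ is a limit of these ordinals. Fix a subchain $\seq{N_i}{i<\cf(\gamma)}$ such that the ordinals $\delta_i=N_i\cap\alpha$ converge to $\gamma$.

We build a $\sub$-increasing sequence of conditions $r_i\in\T\cap N_i$ compatible with $q_\gamma$. At stage $i$, the union of $q_\gamma\cap N_i$ and the earlier $r_k$'s is a condition in $N_i$, and $\sup_{k<i}\delta_k\in N_i$. Extend this condition in $N_i$ to some $r_i$ which forces into $\dot C$ a particular ordinal between $\sup_{k<i}\delta_k$ and $\delta_i$. To see that $r_i$ is compatible with $q_\gamma$, let $z=(\beta,\zeta)$ be in both domains. Then $z\in N_i$ and $\beta<\alpha$, so $Y_\beta$ is an element of $N_i$ of size $<\alpha$, and hence a subset of $N_i$. Thus $(z,q_\gamma(z))\in q_\gamma\cap N_i\sub r_i$.

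The condition $r=q_\gamma\cup\bigcup_ir_i$ forces that $\dot C$ is unbounded in $\gamma$. So $(b_\gamma,r)\le(b,q)$ forces $\gamma\in\dot C\cap\dot S$, contrary to (\ref{eq:miss}).
\end{proof}

\subsection{Failure of approachability}

\begin{lemma}
$V[K]$ satisfies $\neg\AP(\kappa^{++})$.
\end{lemma}

\begin{proof}
Suppose $\seq{a_\xi}{\xi<\lambda}$ and $C$ witness $\AP(\lambda)$. By the $\lambda$-cc, every club in $\lambda$ contains a club from $V$. Using (\ref{eq:names}), we find a good $\alpha\in C$ such that $a_\xi\sub\alpha$ and $a_\xi\in V[K_\alpha]$ for all $\xi<\alpha$. Then there is an unbounded $A\sub\alpha$ of order type $\kappa^+$ whose proper initial segments are in $V[K_\alpha]$. By (\ref{eq:cof}), $A\notin V[K_\alpha]$, so the characteristic function of $A$ contradicts Lemma \ref{lm:branch}.
\end{proof}

Theorem \ref{th:compact} is now proved.

\section{Countable and uncountable cofinalities}\label{sec:main}

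\begin{proof}[Proof of Theorem \ref{th:main}]
By Facts \ref{f:laver} and \ref{f:wc}, we may assume that $\kappa$ is indestructibly supercompact. Let $\B$ be the Boolean completion of the forcing from Theorem \ref{th:u} for the given $\mu$ and $\lambda$. It is $\kappa^+$-cc and has size $\lambda^\kappa=\lambda$, so Theorem \ref{th:compact} applies. Thus $V[\M]$ satisfies $2^\kappa=\kappa^{++}=\lambda$ and (ii). It has the same subsets of $\kappa$ and the same $\kappa^+$ as $V[\B]$. Hence $\kappa$ is still a strong limit cardinal of cofinality $\mu$, and the family which witnesses $\uu=\kappa^+$ in $V[\B]$ still generates a uniform ultrafilter.
\end{proof}

\section{Open questions}\label{sec:open}

Honzik and Stejskalov\'a ask whether supercompactness can be weakened in Theorem \ref{th:main}. Section \ref{sec:compact} assumes no largeness of $\kappa$, so a positive answer would follow from one to the next question.

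\begin{question}
For a weakly compact $\lambda$, can a forcing as in Theorem \ref{th:u} be obtained, after a preparation which keeps $\lambda$ weakly compact, from a sufficiently strong cardinal $\kappa$?
\end{question}

We also do not know how much depends on the choice made in Lemma \ref{lm:embedding}.

\begin{question}
In the Cohen extension $V[G]$ of Section \ref{sec:u}, with $\lambda>\kappa^+$, can there be a normal measure on $\kappa$ whose Prikry forcing yields $\uu>\kappa^+$?
\end{question}

\end{document}
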